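\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\prob}{\mathrm{prob}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{var}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of the Polynomial Time Combinatorial Slepian--Wolf Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Two senders hold $n$-bit strings at Hamming distance at most $\alpha n$. Without talking to each other, they must describe their strings to a common receiver. Chumbalov and Romashchenko proved that every asymptotically optimal pair of message lengths is attained by a polynomial time protocol with private coins and error probability $2^{-\Omega(n^d)}$. Their proof relies on a generator of almost $t$-wise independent permutations and on tail bounds under limited independence.

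We prove the same theorem without these tools. Each sender writes the input in square tables and rotates their rows and columns at random. The error analysis reduces to Chebyshev's inequality for one block and the bounded differences inequality for the number of wrongly decoded blocks. The proof works for every $d<1/2$, uniformly in $\alpha$.
\end{abstract}

\section{Introduction}

The theorem of Slepian and Wolf \cite{sw} tells how far two correlated random sources can be compressed by separate encoders. Each message has to carry the conditional entropy of its source, the two messages together have to carry the joint entropy, and asymptotically these conditions suffice.

Among Kolmogorov's three approaches to information \cite{kolm}, this theorem belongs to the probabilistic one. Muchnik's theorem \cite{muchnik} is its algorithmic relative. A combinatorial counterpart was studied by Chumbalov \cite{chumbalov} and by Chumbalov and Romashchenko \cite{cr}. It involves two senders, Alice and Bob, and a receiver, Charlie, and its rules are as follows:
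\begin{itemize}
\item Alice gets $X\in\{0,1\}^n$, Bob gets $Y\in\{0,1\}^n$, and the only promise is that the strings differ in at most $\alpha n$ places;
\item each sender transmits a single message to Charlie, who must output both strings;
\item the parties know $n$ and $\alpha$ and may toss coins, but no coins are shared.
\end{itemize}
The main theorem of \cite{cr} says that polynomial time algorithms solve this problem with optimal message lengths. Our purpose is to give a simpler proof of it.

\section{The coding problem and the statement of the result}

\subsection{Randomized protocols}

\begin{definition}
A pair of integers $(m_A,m_B)$ is \emph{achievable} with parameters $(n,\alpha,\varepsilon)$ if there are mappings $Code_A$, $Code_B$, $Decode$, the first two with outputs of $m_A$ and $m_B$ bits, such that
$$
\prob\big[\,Decode(Code_A(X,r_A),Code_B(Y,r_B))\ne(X,Y)\,\big]<\varepsilon
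$$
for all $X,Y\in\{0,1\}^n$ with $\dist(X,Y)\le\alpha n$. Here $r_A$ and $r_B$ are independent strings of fair random bits.
\end{definition}

The probability is taken over the coins only, so the guarantee holds for each admissible pair of inputs.

\subsection{The main result}

Let $h$ be the binary entropy function. It is known from \cite{chumbalov} that, up to $o(n)$, a protocol with small error needs $m_A,m_B\ge h(\alpha)n$ and $m_A+m_B\ge(1+h(\alpha))n$, and that these bounds can be met in exponential time. The following is \cite[Theorem~4]{cr}, with explicit values for $d$ and $\delta$.

\begin{theorem}\label{thm-main}
For every $d\in(0,1/2)$ there is a function $\delta(n)=O(n/(\log n)^{1/3})$ with the following property. For all $0<\alpha<1/2$ and all $n$, every pair $(m_A,m_B)$ such that
\begin{itemize}
\item $m_A+m_B\ge(1+h(\alpha))n+\delta(n)$,
\item $m_A\ge h(\alpha)n+\delta(n)$,
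\item $m_B\ge h(\alpha)n+\delta(n)$
\end{itemize}
is achievable with parameters $(n,\alpha,2^{-n^d})$ by a protocol in which all three parties run in polynomial time.
\end{theorem}

The case where one string is sent uncompressed is due to Smith \cite{smith}; see also Guruswami and Smith \cite{gs}. Smith combines concatenated codes \cite{forney} with random scrambling of the positions, an idea found in Lipton's work \cite{lipton}. The permutation must have a short description, so he takes it from the almost $t$-wise independent family of Kaplan, Naor, and Reingold \cite{knr}. The proof in \cite{cr} uses the same family. Pairwise independent permutations give a simpler protocol, as observed by Chuklin \cite{chuklin} and in \cite{cr}, but the exponential error bound is then lost. Bauwens and Zimand \cite{bz} achieve polylogarithmic overhead in a much more general setting, but without polynomial time decoding.

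We keep the outline of the protocol of \cite{cr}. Alice reveals a random part of $X$. Both senders hash blocks of logarithmic length and add Reed--Solomon checksums. Charlie recovers first $Y$ and then $X$.

What we change is the way the blocks are formed, and with it the analysis. The earlier proofs make many blocks behave almost independently. We need only two much weaker properties: the positions within \emph{one} block are independent, and each random choice of a sender affects only about $\sqrt n$ blocks. Rotating the rows and then the columns of square tables provides both. This permutation is not new: it is a two-round Feistel network \cite{lr}, and it resembles H{\aa}stad's square lattice shuffle \cite{hastad}. The contribution is the observation that its two elementary properties are enough. The pseudo-random generators, the tail bounds for limited independence, and the auxiliary communication models of \cite{cr} all become unnecessary.

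Section~\ref{sec-protocol} contains the whole proof. Besides Chebyshev's inequality, it uses two textbook facts, Propositions~\ref{prop-rs} and~\ref{prop-bd}. The Appendix, which is independent of the rest, gives a short proof of the lower bound from \cite{cr} for deterministic semi-linear schemes.

\subsection{Notation}

\begin{itemize}
\item Logarithms are binary, and $h(\alpha)=\alpha\log\frac1\alpha+(1-\alpha)\log\frac1{1-\alpha}$.
\item For $0\le\lambda\le1$ we put $\rho(\lambda)=1-\lambda+\lambda h(\alpha)$. Thus $\rho(1)=h(\alpha)$ and $\rho(\lambda)+\rho(1-\lambda)=1+h(\alpha)$.
\item For a tuple of positions $B$, the string $X_B$ consists of the symbols of $X$ at these positions.
\item For $w\in\{0,1\}^k$ and $z\in\{0,1,*\}^k$, a \emph{conflict} is an index $i$ with $z_i=1-w_i$, and $\dist(w,z)$ is the number of conflicts. The symbol $*$ stands for an unknown bit.
\item Constants in $O(\cdot)$ and $\Omega(\cdot)$ never depend on $\alpha$ or $\lambda$.
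\end{itemize}

\section{The polynomial time protocol}\label{sec-protocol}

\subsection{Technical tools}

\subsubsection{Reed--Solomon checksums}

\begin{proposition}[see \cite{ms}]\label{prop-rs}
Let $m+2t\le2^k$. To every sequence of $m$ blocks of $k$ bits one can assign a checksum of $2tk$ bits so that the sequence can be recovered from the checksum and any copy with at most $t$ wrong blocks. Both computations take time $\poly(2^k)$.
\end{proposition}

The checksum consists of the check symbols of a systematic $[m+2t,m,2t+1]$ Reed--Solomon code over $\mathbb{F}_{2^k}$.

\subsubsection{The bounded differences inequality}

\begin{proposition}[McDiarmid \cite{mcdiarmid}]\label{prop-bd}
Let $F$ be a function of $r$ independent random variables. Suppose that changing any one of them changes $F$ by at most $c$. Then for every $u>0$,
$$
\prob[F\ge\E F+u]\le\exp\big(-2u^2/(rc^2)\big).
$$
\end{proposition}

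\subsubsection{Random partitions into blocks}

Let $m=s^2$. We arrange $km$ positions in $k$ tables of size $s\times s$, and number the cells of a table from $1$ to $m$.

\begin{definition}\label{def-partition}
In each table, rotate every row cyclically, and then rotate every column cyclically. The $2ks$ \emph{offsets} of these rotations are independent and uniform in $\mathbb{Z}_s$. The \emph{block} $B_j$ is the tuple of the $k$ positions, one from each table in order, that end up in cell $j$. We call $B_1,\ldots,B_m$ a \emph{random partition}.
\end{definition}

\begin{lemma}\label{lemma-partition}
(a) For each $j$, the $i$-th position of $B_j$ is uniformly distributed in table $i$ and depends only on the offsets of that table.

(b) If one offset is changed, then at most $s$ positions move to another block, and at most $s$ blocks change.
\end{lemma}

\begin{IEEEproof}
(a) Let $a_u$ be the offset of row $u$ and $b_v$ the offset of column $v$ in table $i$. The position that ends up in cell $(u,v)$ started in cell $(u-b_v,\ v-a_{u-b_v})$. The first coordinate is uniform, and given $b_v$, so is the second.

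(b) Only the $s$ positions that take part in the altered rotation can end up elsewhere. A block changes only if one of these positions leaves it.
\end{IEEEproof}

\subsubsection{Decoding one block}

Let $H$ be an $\ell\times k$ matrix over $\mathbb{F}_2$, let $g$ be a vector in its image, and let $z\in\{0,1,*\}^k$. We denote by $\Dec(H,g,z)$ the string $v$ that minimizes $\dist(v,z)$ subject to $Hv=g$, with ties broken lexicographically. Exhaustive search finds it in time $2^k\poly(k,\ell)$.

The next lemma is a form of the usual random binning argument (cf.\ \cite{cover}).

\begin{lemma}\label{lemma-block}
Let $0<\alpha<1/2$, $0\le\lambda\le1$, and $\eta=k^{-1/3}$. Let $w\in\{0,1\}^k$ and $z\in\{0,1,*\}^k$ be random strings such that
\begin{itemize}
\item the pairs $(w_i,z_i)$, $i=1,\ldots,k$, are independent,
\item $\prob[z_i=*]=1-\lambda$ for each $i$,
\item $\E\,\dist(w,z)\le\lambda\alpha k$.
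\end{itemize}
Let $H$ be a uniformly random $\ell\times k$ matrix independent of $(w,z)$, where $\ell\ge(\rho(\lambda)+2\eta)k$. Then
$$
\prob[\Dec(H,Hw,z)\ne w]\le4\eta .
$$
\end{lemma}
(See Section~\ref{sec-proofs} for the proof.)

\subsection{Parameters}

We may assume that $n$ exceeds a constant $n_0$ depending only on $d$. For $n\le n_0$ we set $\delta(n)=n$, and both strings are sent as they are. The protocol uses the following parameters:
\begin{itemize}
\item $m=s^2$ is the largest power of $4$ not exceeding $n/\log n$ (the number of blocks);
\item $k=\lceil n/m\rceil$ (the block length), so that $\log n\le k\le5\log n$;
\item $\eta=k^{-1/3}$ and $t=\lfloor5\eta m\rfloor$ (the number of blocks that the checksums repair);
\item $L\in\{0,\ldots,m\}$ and $\lambda=L/m$ (Alice reveals $L$ blocks; we choose $L$ in Section~\ref{sec-lengths});
\item $\ell_A=\lceil(\rho(1)+2\eta)k\rceil$ and $\ell_B=\lceil(\rho(\lambda)+2\eta)k\rceil$ (the lengths of the hash values).
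\end{itemize}
We have $m+2t\le11m\le n\le2^k\le n^5$, so Proposition~\ref{prop-rs} applies. Since $s$ is a power of $2$, an offset is just $\log s$ fair bits.

Both senders pad their strings with zeros to length $N=km<n+m$. From now on $X$ and $Y$ are the padded strings; they satisfy $\dist(X,Y)\le\alpha N$.

\subsection{Description of the protocol}

\noindent\textbf{Alice's part:}
\begin{itemize}
\item[($1_A$)] Choose a random partition $A_1,\ldots,A_m$ and $s$ independent uniformly random $\ell_A\times k$ matrices. Send the offsets and the matrices. Each matrix serves $s$ blocks: we write $H^A_j$ for matrix number $\lceil j/s\rceil$.
\item[($2_A$)] Send $X_{A_j}$ for $j\le L$, and $H^A_jX_{A_j}$ for $j>L$.
\item[($3_A$)] Send the checksum of $X_{A_1},\ldots,X_{A_m}$.
\end{itemize}

\smallskip
\noindent\textbf{Bob's part:}
\begin{itemize}
\item[($1_B$)] In the same way, choose and send a random partition $B_1,\ldots,B_m$ and $s$ matrices of size $\ell_B\times k$. We write $H^B_j$ for matrix number $\lceil j/s\rceil$.
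\item[($2_B$)] Send $H^B_jY_{B_j}$ for all $j$.
\item[($3_B$)] Send the checksum of $Y_{B_1},\ldots,Y_{B_m}$.
\end{itemize}

\smallskip
\noindent\textbf{Charlie's part:}
\begin{itemize}
\item[($1_C$)] Form the string $Z$ that equals $X$ on $I=A_1\cup\cdots\cup A_L$ and equals $*$ elsewhere.
\item[($2_C$)] For each $j$, guess $Y_{B_j}$ as $\Dec(H^B_j,H^B_jY_{B_j},Z_{B_j})$. Correct the guesses with Bob's checksum to obtain $Y$.
\item[($3_C$)] For each $j>L$, guess $X_{A_j}$ as $\Dec(H^A_j,H^A_jX_{A_j},Y_{A_j})$. Add the $L$ revealed blocks and correct the sequence with Alice's checksum to obtain $X$.
\end{itemize}

\smallskip
Since $2^k\le n^5$, every step takes polynomial time.

\begin{lemma}\label{lemma-error}
For every $L$ and every admissible pair of inputs, the protocol fails with probability at most $2\exp(-\frac25sk^{-5/3})$.
\end{lemma}
(See Section~\ref{sec-proofs} for the proof.)

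We have $s>\frac12\sqrt{n/\log n}$, so $sk^{-5/3}=\Omega(\sqrt n/(\log n)^{13/6})$. The failure probability is therefore less than $2^{-n^d}$ for $n>n_0$.

\subsection{Lengths of the messages}\label{sec-lengths}

The offsets and matrices of one sender take $O(sk^2)$ bits, and a checksum takes at most $10\eta N$ bits. Steps ($2_A$) and ($2_B$) take
$$
Lk+(m-L)\ell_A\le\rho(1-\lambda)N+2\eta N+m
\quad\text{and}\quad
m\ell_B\le\rho(\lambda)N+2\eta N+m
$$
bits respectively. Hence Alice sends at most $\rho(1-\lambda)n+\Delta$ bits and Bob at most $\rho(\lambda)n+\Delta$ bits, where $\Delta=O(\eta n)$ depends only on $n$.

Put $\delta(n)=2\Delta+k$, and let $(m_A,m_B)$ satisfy the inequalities of Theorem~\ref{thm-main}. Take the largest $L\le m$ for which $\rho(1-\lambda)n+\Delta\le m_A$. Such an $L$ exists because $L=0$ qualifies. Alice's message then fits in $m_A$ bits.

If $L=m$, Bob sends at most $h(\alpha)n+\Delta\le m_B$ bits. If $L<m$, then $m_A<\rho(1-\lambda)n+\Delta+k$, because increasing $L$ by one adds at most $n/m\le k$ to $\rho(1-\lambda)n$. In this case
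$$
m_B\ge(1+h(\alpha))n+2\Delta+k-m_A>\rho(\lambda)n+\Delta,
$$
and again Bob's message fits. Padding the messages to the exact lengths completes the proof of Theorem~\ref{thm-main}, given Lemma~\ref{lemma-error}.

\smallskip
\emph{Remark:} The algorithms depend on $\alpha$ only through the integers $L,\ell_A,\ell_B$. To compute these, one may replace $h(\alpha)$ by a rational upper bound that is at most $1$ and accurate to $1/k$. Lemma~\ref{lemma-block} needs only a lower bound on $\ell$, and $\delta(n)$ grows by at most $n/k$.

\subsection{Proofs of the two probabilistic lemmas}\label{sec-proofs}

\begin{IEEEproof}[Proof of Lemma~\ref{lemma-block}]
Given $z$, let $q_z$ be the product distribution on $\{0,1\}^k$ in which bit $i$ is uniform if $z_i=*$, and otherwise differs from $z_i$ with probability $\alpha$. Put $C=\log(1/q_z(w))$. Since $\alpha<1/2$, every $v$ with $\dist(v,z)\le\dist(w,z)$ has $q_z(v)\ge2^{-C}$. So there are at most $2^C$ such strings $v$. The decoder errs only if one of them, other than $w$, satisfies $Hv=Hw$, and each does so with probability $2^{-\ell}$. Thus, for fixed $w$ and $z$, the error probability is at most $2^{C-\ell}$.

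The variable $C$ is a sum of $k$ independent terms $C_i$. The term $C_i$ equals $1$ if $z_i=*$, equals $\log\frac1{1-\alpha}<1$ if $z_i=w_i$, and equals $\log\frac1\alpha$ at a conflict. The expected number of conflicts is at most $\lambda\alpha k$, so
\begin{align*}
\E C&\le(1-\lambda)k+\lambda k\log\tfrac1{1-\alpha}+\lambda\alpha k\log\tfrac{1-\alpha}{\alpha}=\rho(\lambda)k,\\
\var\,C&\le\sum_i\E C_i^2\le k+\alpha k\log^2\tfrac1\alpha\le3k .
\end{align*}
(The maximum of $\alpha\log^2\frac1\alpha$ on $(0,1)$ is attained at $\alpha=e^{-2}$ and is less than $2$.) By Chebyshev's inequality, $C$ exceeds $(\rho(\lambda)+\eta)k$ with probability at most $3k/(\eta k)^2=3\eta$. Otherwise $2^{C-\ell}\le2^{-\eta k}\le1/(\eta k)\le\eta$.
\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Lemma~\ref{lemma-error}]
Let $F_B$ be the number of wrong guesses at step ($2_C$). Let $F_A$ be the number of wrong guesses that step ($3_C$) would make if it were run with the true $Y$. If $F_B\le t$ and $F_A\le t$, the checksums restore first $Y$ and then $X$. It remains to bound the upper tails of $F_A$ and $F_B$.

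\smallskip
\emph{The expectations.} Let $D_i$ be the number of positions in table $i$ where $X$ and $Y$ differ, so that $\sum_iD_i/m\le\alpha k$. Fix $j$ and put $w=Y_{B_j}$ and $z=Z_{B_j}$. The pair $(w_i,z_i)$ is determined by Alice's and Bob's offsets in table $i$. Hence these pairs are independent of each other and of $H^B_j$.

By Lemma~\ref{lemma-partition}(a), any fixed position lies in each of Alice's blocks with probability $1/m$, and so lies in $I$ with probability $\lambda$. The $i$-th position of $B_j$ is uniform in table $i$ and independent of $I$. Therefore $z_i=*$ with probability $1-\lambda$, and $i$ is a conflict with probability $\lambda D_i/m$. Lemma~\ref{lemma-block} applies to each $j$ and gives $\E F_B\le4\eta m$.

For $w=X_{A_j}$ and $z=Y_{A_j}$ the pairs $(w_i,z_i)$ are again independent. There are no stars, and $i$ is a conflict with probability $D_i/m$. Lemma~\ref{lemma-block}, with $1$ in place of $\lambda$, gives $\E F_A\le4\eta m$.

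\smallskip
\emph{The deviations.} The count $F_B$ is a function of at most $5ks$ independent variables: the $4ks$ offsets of the two senders and Bob's $s$ matrices. Whether the $j$-th guess is right depends only on $B_j$, $I\cap B_j$, and $H^B_j$. Changing one variable affects at most $s$ guesses:
\begin{itemize}
\item a matrix serves $s$ blocks;
\item an offset of Bob changes at most $s$ of his blocks, by Lemma~\ref{lemma-partition}(b);
\item an offset of Alice moves at most $s$ positions into or out of $I$, by the same lemma, and these positions lie in at most $s$ of Bob's blocks.
\end{itemize}
Proposition~\ref{prop-bd} with $c=s$ and $u=\eta m=\eta s^2$ yields
$$
\prob[F_B>t]\le\prob[F_B\ge\E F_B+\eta m]\le\exp\Big(-\frac{2\eta^2s^4}{5ks\cdot s^2}\Big)=\exp\big(-\tfrac25sk^{-5/3}\big).
$$
The count $F_A$ depends only on Alice's offsets and matrices, each of which affects at most $s$ of her blocks. So it obeys the same bound, and the lemma follows by adding the two probabilities.
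\end{IEEEproof}

\section{Conclusion}

\emph{The role of the rotations.} Column rotations alone would not suffice, since all differences between $X$ and $Y$ could lie in the same columns of every table. One cyclic shift of each whole table would give Lemma~\ref{lemma-partition}(a), but each offset would then affect all blocks. Two rounds of short rotations give uniformity and small influence together, and their offsets are few enough to be sent explicitly.

\smallskip
\emph{Rate of convergence.} As in \cite{cr}, the ratio $\delta(n)/n$ decreases only as a power of $\log n$. This comes from the exhaustive search, which restricts the blocks to logarithmic length.

\appendix

This appendix concerns deterministic schemes, in which $Code_A(X)$ and $Code_B(Y)$ determine $(X,Y)$ whenever $\dist(X,Y)\le\alpha n$. A scheme is \emph{semi-linear} if one of its encoders is linear over $\mathbb{F}_2$. Let $M(n,D)$ be the largest size of a binary code of length $n$ with distance at least $D$. Orlitsky and Viswanathan \cite{ov} treated the case $Code_B(Y)=Y$ by noting that the fibres of $Code_A$ are error-correcting codes. We apply their idea to the sum of two fibres. The translation step is taken from \cite{cr}.

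\begin{proposition}\label{prop-linear}
Every deterministic semi-linear scheme satisfies
$$
m_A+m_B\ge2n-\log M(n,2\lfloor\alpha n\rfloor+1).
$$
\end{proposition}

\begin{IEEEproof}
Suppose that $Code_A$ is linear. Let $K$ be its kernel and let $S$ be a largest fibre of $Code_B$, so that $|K|\,|S|\ge2^{2n-m_A-m_B}$. It suffices to show that for distinct pairs $(c,y),(c',y')\in K\times S$ the strings $c\oplus y$ and $c'\oplus y'$ are at distance greater than $2\lfloor\alpha n\rfloor$.

If they are not, some string $w$ is within $\alpha n$ of both. Then $(c\oplus w,y)$ and $(c'\oplus w,y')$ are distinct admissible inputs. On both of them Alice sends $Code_A(w)$, and Bob's two messages also coincide. This is a contradiction.
\end{IEEEproof}

For fixed $0<\alpha<1/4$, the Elias--Bassalygo bound \cite{bassalygo} states that $\log M(n,2\lfloor\alpha n\rfloor+1)\le(1-h(\alpha'))n+o(n)$, where $\alpha'=(1-\sqrt{1-4\alpha})/2$. Proposition~\ref{prop-linear} then gives $m_A+m_B\ge(1+h(\alpha'))n-o(n)$, which is \cite[Theorem~2]{cr}. Unlike the argument in \cite{cr}, this one accepts any other upper bound on the size of codes.

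\end{document}
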